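\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of immersed spheres]{An elementary proof of the uniqueness of immersed spheres in three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53A10; Secondary 53C42, 35B60}
\keywords{Immersed spheres, Hopf uniqueness problem, transitive families, unique continuation, prescribed curvature.}

\begin{abstract}
Gálvez and Mira proved that if a class of surfaces in a three-manifold is modeled by an elliptic PDE and contains a transitive family, then all its immersed spheres belong to that family. We prove this theorem in full generality without using any result from the theory of elliptic equations. Bers' theorem, on which the original proof rests, is replaced by a short argument based on the divergence of one explicit vector field, and no Riemannian computations are needed. The same argument removes the Bers--Nirenberg representation from the proof of Alexandrov's conjecture on spheres with prescribed curvatures in $\R^3$.
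\end{abstract}

\maketitle

\section{Introduction}

Two facts lie behind Hopf's theorem \cite{Ho0} that \emph{a sphere immersed in $\R^3$ with constant mean curvature is round}. One is topological: the indices of a line field on $\S^2$ add up to $2$. The other is analytic: the zeros of a nonzero holomorphic function have finite order. In the extensions of the theorem to other elliptic equations, such as that of Hartman and Wintner \cite{HW}, the topology stays the same, and the difficulty is to find a substitute for the analytic fact.

A very general extension is due to Gálvez and Mira \cite{GM}. It concerns any class of surfaces in an orientable three-manifold that is given by an elliptic PDE over each tangent plane. If the class contains a family of \emph{candidate surfaces}, with exactly one tangent to each oriented plane, then every sphere in the class is a candidate. The analytic input is Bers' theorem \cite{Be} on the local behavior of solutions of linear elliptic equations with Hölder coefficients. The later adaptations that we know rely either on that theorem or on the Bers--Nirenberg representation \cite{BN}; see for instance \cite{Ba,GMT}.

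In this paper we prove the Gálvez--Mira theorem from calculus and the Poincaré--Hopf theorem alone. The whole argument, with the analysis included, takes about as much room as the deduction from Bers' theorem in \cite{GM}. It also applies to equations of class $C^1$, instead of $C^{1,\alpha}$.

The main application in \cite{GM} is the solution of a conjecture of Alexandrov \cite{A}. There the linearized equation has discontinuous coefficients, so Bers' theorem does not apply and \cite{BN} is used instead. Our analytic lemma covers both situations.

Section 2 contains the statements and a comparison with earlier work. The proof is given in Section 3. Section 4, which is not needed for the main theorem, treats Alexandrov's conjecture.

\section{The general uniqueness theorem}

\subsection{Statement of the result}

We recall the setting of \cite{GM}. Throughout, $M$ is a smooth orientable three-manifold, and surfaces are connected, oriented, immersed and of class $C^\infty$. A \emph{sphere} is a compact surface of genus zero. We write $G^2(M)$ for the bundle of oriented tangent $2$-planes of $M$. The \emph{Legendrian lift} of a surface $\Sigma$ is the map $\cL_\Sigma(q)=(q,T_q\Sigma)\in G^2(M)$.

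\begin{definition}\label{def:trans}
A family $\cS$ of surfaces in $M$ is \emph{transitive} if the lifts $\cL_S$, $S\in\cS$, are embeddings, each $(p,\Pi)\in G^2(M)$ lies on the lift of exactly one $S(p,\Pi)\in\cS$, and $S(p,\Pi)$ has $C^3$ dependence on $(p,\Pi)$.
\end{definition}

Local coordinates in $M$ are written $(x,z)$, with $x=(x_1,x_2)$, and graphs $z=h(x)$ are oriented by $x$. As in \cite{GM}, the $C^3$ dependence is used only through the following consequence. Write the member of $\cS$ that passes through $(x,z)$ with slope $\xi\in\R^2$ locally as a graph, and let $\Psi(x,z,\xi)$ be its Hessian matrix at $x$. Then $\Psi$ is of class $C^1$.

By an \emph{elliptic equation} we mean an equation
\begin{equation}\label{pde}
\Phi(x,h,\nabla h,D^2h)=0,
\end{equation}
where $\Phi(x,z,\xi,A)$ is $C^1$ on a convex open subset of $\R^8$, the variable $A$ is a symmetric $2\times2$ matrix, and the symmetric matrix $\partial\Phi/\partial A$ is positive definite. The $2$-jets of a solution must lie in the domain of $\Phi$.

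\begin{definition}\label{def:model}
Assign to each $(p,\Pi)\in G^2(M)$ an elliptic equation, written in coordinates centered at $p$ in which $\Pi$ is the oriented $x$-plane. No continuity in $(p,\Pi)$ is required. Let $\cA$ consist of the surfaces $\Sigma$ that, near each $q\in\Sigma$, are graphs of solutions of the equation assigned to $(q,T_q\Sigma)$. Such a class $\cA$ is said to be \emph{modeled by an elliptic PDE}.
\end{definition}

\begin{theorem}[Gálvez--Mira]\label{main1}
Suppose that $\cA$ is modeled by an elliptic PDE and contains a transitive family $\cS$, whose members are called \emph{candidates}. Then every sphere in $\cA$ belongs to $\cS$.
\end{theorem}

We also recover the more precise result of \cite{GM}, valid for any topology.

\begin{theorem}[Gálvez--Mira]\label{main2}
Under the same hypotheses, each $\Sigma\in\cA$ carries a symmetric bilinear form $\sigma$ of class $C^1$ whose zeros are the points where $\Sigma$ has contact of order at least two with a candidate. One of the following holds:
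\begin{enumerate}
\item $\sigma\equiv0$, and $\Sigma$ is an open piece of a candidate.
\item The zeros of $\sigma$ are isolated. Away from them the null directions of $\sigma$ form two $C^1$ line fields, which have negative index at each zero.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the proof}

We keep from \cite{Ho0,GM} the plan of comparing $\Sigma$ with its tangent candidates and counting indices. Up to a factor, our $\sigma$ is the tensor of \cite{GM}. Two things become simpler.

First, in \cite{GM} the form $\sigma$ is a difference of second fundamental forms for an auxiliary metric, and their coefficients have to be expanded and compared. We define $\sigma$ as the Hessian of a function at a critical point, and its local expression can then be read off at once.

Second, and mainly, Bers' theorem is not used. The surfaces are smooth, so Taylor's formula gives the leading term of the difference of two graphs, unless that difference vanishes to infinite order. This case cannot be ignored. Indeed, when the candidates are the round spheres of a fixed radius in $\R^3$, there are smooth non-round spheres on which $\sigma$ is everywhere zero or Lorentzian \cite[Section 2]{GMT}. We exclude infinite order contact in Lemma \ref{lem}.

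That lemma is a form of strong unique continuation in the plane, a classical property usually derived from quasiconformal mappings and the representation in \cite{BN}. Our contribution is its short direct proof. The idea of integrating a Jacobian against a logarithmic weight to control a zero set comes from the proof of Reshetnyak's theorem by Onninen and Zhong \cite{OZ}. Kangasniemi and Onninen \cite{KO} applied it, together with degree theory, to show that the zeros of $f\not\equiv0$ are discrete when $|Df|^2\le K\det Df+C|f|^2$. Here a single regularized vector field absorbs the zeroth order term of the equation and bounds the order of vanishing, with no degree theory or Sobolev spaces.

\section{Proof of the general uniqueness theorem}

For a smooth function $w$ defined near $0\in\R^2$ we put $s=w^2+|\nabla w|^2$. Matrices carry the Euclidean norm, and $B_r=\{|x|\le r\}$.

\begin{lemma}\label{lem}
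Assume that, for some constant $K\ge1$,
\begin{equation}\label{ineq}
\det D^2w\le-\frac1K\,|D^2w|^2+Ks .
\end{equation}
If the Taylor series of $w$ at $0$ is zero, then $w\equiv0$ near $0$.
\end{lemma}

\begin{proof}
Replacing $w(x)$ by $w(\mu x)$ with $\mu>0$ small preserves \eqref{ineq}. So we may assume that \eqref{ineq} and $s\le1/2$ hold on $B_1$. Suppose that $w\not\equiv0$ on $B_1$. Write $A=D^2w$ and $J=-\det A$, and for each integer $n\ge1$ set
$$R=s+e^{-n},\qquad v=n+\log R,\qquad g=\sqrt{1+|A|^2/R}.$$
Then $0\le v\le n$. Since $\nabla R=2w\nabla w+2A\nabla w$, we also have $|\nabla v|\le3g$.

\smallskip
\textbf{Step 1:} \emph{An integral inequality.} The vector field
$$X=(w_2w_{12}-w_1w_{22},\ w_1w_{12}-w_2w_{11})$$
satisfies $\dv X=2J$, $AX=J\nabla w$ and $|X|\le|A||\nabla w|$. Let $Y=(1+v)X/R$, so that $|Y|\le2ng$. The gradient of $(1+v)/R$ is $-v\nabla R/R^2$, and hence
$$\frac12\dv Y=\frac JR+\frac v{R^2}\Big[(w^2+e^{-n})J-w\langle\nabla w,X\rangle\Big].$$
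By \eqref{ineq}, $J\ge|A|^2/K-KR$. Thus $J/R\ge g^2/K-2K$, and the bracket is at least
$$\frac{w^2|A|^2}K-KR^2-|w||A|R\ \ge\ -2KR^2 .$$
It follows that $\frac12\dv Y\ge g^2/K-4Kn$. As $g\ge1$, the divergence theorem gives
\begin{equation}\label{key}
\int_{B_r}g^2\le3K^2n\int_{\partial B_r}g\qquad(0<r\le1).
\end{equation}

\smallskip
\textbf{Step 2:} \emph{There is a circle $\partial B_r$ on which $s>0$.} Multiply \eqref{key} by $1-r$ and integrate in $r$ to get
$$\int_{B_1}(1-|x|)^2g^2\le6K^2n\int_{B_1}(1-|x|)\,g .$$
By Cauchy--Schwarz, the left side is $O(n^2)$. So, by Fatou's lemma,
$$\liminf_{n\to\infty}\int_{\partial B_r}|\nabla(v/n)|^2<\infty$$
for almost every $r\in(0,1)$. Fix such an $r$ with $s\not\equiv0$ on $\partial B_r$, which is possible because the latter condition holds for a nonempty open set of radii. By Cauchy--Schwarz again, a subsequence of the functions $v/n$ is uniformly $\frac12$-Hölder on $\partial B_r$, so its pointwise limit is continuous. This limit is $1$ where $s>0$ and $0$ where $s=0$. Hence $s>0$ on all of $\partial B_r$.

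\smallskip
\textbf{Step 3:} \emph{The order of vanishing is finite.} On this circle, $g$ and $n-v$ are bounded independently of $n$. By \eqref{key}, there is a constant $C$ such that, for all $n$,
$$\int_{B_r}g^2\le Cn,\qquad v\ge n-C+\log2\quad\text{on }\partial B_r .$$
Fix any $k\ge1$. By hypothesis, $s\le|x|^k$ near $0$. So for large $n$ we have $v\le\log2$ on the circle of radius $\varepsilon=e^{-n/k}<r$. Along each ray from the origin,
$$(n-C)^2\le\Big(\int_\varepsilon^r3g\,dt\Big)^2\le9\int_\varepsilon^r\frac{dt}t\int_\varepsilon^rg^2\,t\,dt\le\frac{9n}k\int_\varepsilon^rg^2\,t\,dt .$$
Integration over the angle gives $2\pi(n-C)^2\le9Cn^2/k$. Letting $n\to\infty$ we obtain $2\pi k\le9C$. This is absurd, since $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main1}]
Let $\Sigma\in\cA$. By orientability, there is a smooth vector field $\nu$ along $\Sigma$ that is transverse to it. Given $q\in\Sigma$, take the sheet of the candidate $S_q=S(q,T_q\Sigma)$ whose lift passes through $\cL_\Sigma(q)$, and write it as $\{f=0\}$ with $df(\nu(q))=1$. The function $f|_\Sigma$ has a critical point at $q$, and we define
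$$\sigma_q=\mathrm{Hess}_q(f|_\Sigma).$$
Any other choice of $f$ differs by a factor equal to $1$ at $q$, and gives the same Hessian.

In the coordinates assigned to $(q,T_q\Sigma)$, write $\Sigma$ and the above sheet as graphs of functions $h$ and $h^*$. Then $w=h-h^*$ vanishes at $0$ together with its gradient. Let $\lambda=(dz-dh)(\nu)$, a smooth function without zeros. The definitions of $\sigma$ and $\Psi$ give, near $0$,
$$\lambda\sigma=D^2h-\Psi(x,h,\nabla h),\qquad 0=D^2h^*-\Psi(x,h^*,\nabla h^*).$$
So $\sigma$ is $C^1$, and its zeros are the points of contact of order at least two. Subtracting the two identities,
\begin{equation}\label{sig}
\lambda\sigma=D^2w+O(\sqrt s).
\end{equation}

Both $h$ and $h^*$ solve the equation \eqref{pde} assigned to $(q,T_q\Sigma)$. Integrating $d\Phi$ along the segment between their $2$-jets, we get
\begin{equation}\label{lin}
\sum a_{ij}(x)\,w_{ij}=O(\sqrt s),
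\end{equation}
with $(a_{ij})$ continuous and positive definite. In an orthonormal eigenbasis of $D^2w$, with eigenvalues $\mu_1,\mu_2$, this reads $a\mu_1+b\mu_2=O(\sqrt s)$, where $a$ and $b$ lie between two positive constants. Squaring and dividing by $2ab$ yields \eqref{ineq} near $0$.

Let $\cO$ be the set of points $q$ for which $w\equiv0$ near $0$. It is open, and $\sigma=0$ on it. Suppose that $q\notin\cO$. By Lemma \ref{lem}, the Taylor series of $w$ has a first nonzero homogeneous term $P$, of some degree $k\ge2$. Then $\sqrt s=O(|x|^{k-1})$, so \eqref{sig} becomes
\begin{equation}\label{lead}
\lambda\sigma=D^2P+O(|x|^{k-1}),
\end{equation}
while the terms of order $k-2$ in \eqref{lin} give $\sum a_{ij}(0)P_{ij}=0$. After a linear change of $x$, the polynomial $P$ is harmonic. Thus
$$D^2P=\mathrm{Re}\,(c\,\zeta^{k-2}d\zeta^2),\qquad\zeta=x_1+ix_2,\quad c\ne0 .$$
This form has eigenvalues $\pm|c||x|^{k-2}$. Its null directions $e^{i\theta}$ are given by $2\theta+(k-2)\arg\zeta=\mathrm{const}$ (mod $\pi$), so they have index $1-k/2$. By \eqref{lead}, on a small punctured disk the segment from $D^2P$ to $\lambda\sigma$ consists of Lorentzian forms. Therefore $\sigma$ is Lorentzian there, and its null directions have index $1-k/2$. If $k=2$, then $\sigma_q$ is Lorentzian too. If $k\ge3$, then $q$ is an isolated zero of negative index.

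In particular, no point outside $\cO$ is a limit of points of $\cO$. Hence $\cO=\emptyset$ or $\cO=\Sigma$. If $\cO=\emptyset$, we are in case (2) of Theorem \ref{main2}. Here the two null lines are globally distinguished, because $\sigma(e,e)$ turns from negative to positive at just one of them as $e$ rotates positively. If $\cO=\Sigma$, then $S_q$ is locally constant, so it is a single candidate $S$. The immersion of $\Sigma$ then factors through the local diffeomorphism $\cL_S^{-1}\circ\cL_\Sigma:\Sigma\to S$. This is case (1), and Theorem \ref{main2} is proved.

Finally, let $\Sigma$ be a sphere. By the Poincaré--Hopf theorem \cite{Ho}, the indices of a continuous line field on $\Sigma$ with finitely many singularities add up to $2$. This rules out case (2). In case (1), the map $\Sigma\to S$ is a covering, by compactness. The sphere covers no orientable surface but itself, so this map is a diffeomorphism, and $\Sigma\in\cS$.
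\end{proof}

\section{The Alexandrov conjecture}

Alexandrov \cite{A} conjectured that an ovaloid satisfying an elliptic relation between its principal curvatures and its unit normal is, up to translations, the only immersed sphere that satisfies it. This was settled in \cite[Section 5]{GM}; see \cite{GMT} for a later extension. The relation need not be symmetric in the curvatures, so the corresponding PDE may fail to be $C^1$ at umbilics. This does not affect Lemma \ref{lem}, which involves no coefficients.

Let $S\subset\R^3$ be a closed surface of positive curvature, oriented by its inner normal. Let $\kappa_1^0(\xi)\ge\kappa_2^0(\xi)>0$ be its principal curvatures at the point with normal $\xi\in\S^2$.

\begin{theorem}[Gálvez--Mira]\label{alex}
Let $W(k_1,k_2,\xi)$ have partial derivatives $W_{k_1},W_{k_2}$ that are continuous on $\R^2\times\S^2$. Assume that $W_{k_1}W_{k_2}>0$ whenever $k_1\ge k_2$ and $\{k_1,k_2\}=\{t\kappa_1^0(\xi),t\kappa_2^0(\xi)\}$ for some $t\in\R$. Let $\Sigma$ be a sphere in $\R^3$ whose normal $\eta$ and principal curvatures $\kappa_1\ge\kappa_2$ satisfy
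\begin{equation}\label{presc}
W(\kappa_1,\kappa_2,\eta)=W(\kappa_1^0(\eta),\kappa_2^0(\eta),\eta).
\end{equation}
Then $\Sigma$ is a translate of $S$.
\end{theorem}

\begin{proof}
Take the translates of $S$ as candidates, and $\nu=\eta$. Then $\sigma=II-II^0$, where $II$ is the second fundamental form of $\Sigma$ and $II^0>0$ is that of the tangent candidate. Let $\cU$ be the closed set where $II$ is a multiple of $II^0$. The value of $W$ on the ordered eigenvalues of $t\,II^0$ is strictly monotone in $t$. So \eqref{presc} gives $\cU=\{\sigma=0\}$.

Fix $q\in\cU$ and put $\delta_i=\kappa_i-\kappa_i^0(\eta)$. Near $q$, the mean value theorem gives $a\delta_1+b\delta_2=0$, with $a/b$ between two positive constants. Hence $|\delta_1+\delta_2|\le\tau|\delta_1-\delta_2|$ for a constant $\tau<1$. Let $\mu_1\ge\mu_2$ be the eigenvalues of $\sigma$ in the induced metric. The gap between the eigenvalues is a seminorm on symmetric $2\times2$ matrices, so
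$$|\mu_1+\mu_2|=|\delta_1+\delta_2|\le\tau|\delta_1-\delta_2|\le\tau(\mu_1-\mu_2).$$
Squaring, we get $\det\sigma\le-c|\sigma|^2$ with $c>0$. The same holds in graph coordinates over $T_q\Sigma$, with another $c$. By \eqref{sig} and Young's inequality, $w$ satisfies \eqref{ineq}. So, by Lemma \ref{lem}, either $w\equiv0$ near $0$, or \eqref{lead} holds for a homogeneous polynomial $P\ne0$ of degree $k\ge3$ with
\begin{equation}\label{P}
\det D^2P\le-|D^2P|^2/K .
\end{equation}

Consider the second case. Suppose that $D^2P$ vanishes at a nonzero point, which we may take to be $(1,0)$. By Euler's identity, $P=x_2^mQ$ with $m\ge3$ and $Q(1,0)\ne0$. At $(1,t)$ we then have $\det D^2P=O(t^{2m-2})$, while $P_{22}^2$ has exact order $t^{2m-4}$. This contradicts \eqref{P}. Thus $D^2P$ is Lorentzian away from $0$. As in Section 3, $\sigma$ is Lorentzian on a punctured disk, with the same index as $D^2P$.

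To find the sign of this index, let $F=P_\zeta$ and $\beta=\bar\zeta F_{\bar\zeta}/(\zeta F_\zeta)$. The condition $\det D^2P<0$ means that $|F_{\bar\zeta}|<|F_\zeta|$, that is, $|\beta|<1$. On the circle $\zeta=e^{i\theta}$, Euler's identity gives
$$(k-1)F=\zeta F_\zeta\,(1+\beta),\qquad\frac{d}{d\theta}\arg F=(k-1)\,\mathrm{Re}\,\frac{1-\beta}{1+\beta}>0 .$$
So $F$ has winding number $d\ge1$, and $F_\zeta=P_{\zeta\zeta}$ has winding number $d-1$. The eigenline of $D^2P$ with argument $-\frac12\arg P_{\zeta\zeta}$ is never null. Hence the null directions have index $(1-d)/2\le0$.

By the connectedness argument of Section 3, either $\Sigma$ is a translate of $S$, or the second case occurs at every point of $\cU$, and $\cU$ is finite. In the latter situation, consider on $\Sigma\setminus\cU$ the eigenline of $\sigma$ relative to $II^0$ with the larger eigenvalue. Near $\cU$ it is never null, so all its indices are nonpositive. This contradicts the Poincaré--Hopf theorem.
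\end{proof}

\begin{remark}
The last line field and the factorization of $P$ are taken from \cite{GM}. The hypotheses of Theorem \ref{alex} differ in two respects from those printed in the arXiv version of \cite{GM}. For $t<0$ we list the two curvatures in decreasing order, as they appear in \eqref{presc}. We also assume that $W_{k_1},W_{k_2}$ are continuous in $\xi$. This serves only to make the ellipticity locally uniform, a property that the proof in \cite{GM} uses as well.
\end{remark}

\end{document}
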